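\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\BofX}{\mathcal{B}(\XX)}
\newcommand{\sA}{\mathsf{A}}

\begin{document}
\title[Generalized Berger-Wang formula]{An elementary proof of the generalized Berger-Wang formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Berger-Wang formula of V. S. Shulman and Yu. V. Turovski\u{\i} for a precompact set of operators on an arbitrary Banach space, and of I. D. Morris's identity between two essential joint spectral radii of such a set. The first formula is obtained by restricting to the vectors with bounded orbit and applying Ramsey's theorem for triangles, and the second by counting dimensions. No ergodic theory, radical theory or spectral theory is needed.
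\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\XX$ be a real or complex Banach space with closed unit ball $B$, and let $\sA\subseteq\BofX$ be a nonempty bounded set of operators. Write $\sA^n$ for the set of products of $n$ elements of $\sA$, with $\sA^0:=\{I\}$, and put $\|\sA^n\|:=\sup_{W\in\sA^n}\|W\|$. The growth of these products is measured by the joint spectral radius of G.-C. Rota and W. G. Strang \cite{RS},
\[\hat\varrho(\sA):=\lim_{n\to\infty}\|\sA^n\|^{1/n}=\inf_{n\geq1}\|\sA^n\|^{1/n}.\]
The spectral radius $\rho(W):=\lim_{k}\|W^k\|^{1/k}$ of any $W\in\sA^n$ is at most $\hat\varrho(\sA)^n$, so that
\[\varrho_r(\sA):=\limsup_{n\to\infty}\sup_{W\in\sA^n}\rho(W)^{1/n}\leq\hat\varrho(\sA).\]
M. A. Berger and Y. Wang \cite{BW} proved that equality holds in finite dimensions; for other proofs see \cite{Bo,Br,E}.

In infinite dimensions a further term is needed. For $L\in\BofX$ let $\|L\|_\chi$ be the infimum of the numbers $\varepsilon>0$ such that $LB$ has a finite $\varepsilon$-net, and let $\|L\|_f$ be the distance from $L$ to the operators of finite rank. These seminorms are submultiplicative and satisfy $\|L\|_\chi\leq\|L\|_f\leq\|L\|$. The limits
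\[\varrho_\chi(\sA):=\lim_{n\to\infty}\sup_{W\in\sA^n}\|W\|_\chi^{1/n},\qquad
\varrho_f(\sA):=\lim_{n\to\infty}\sup_{W\in\sA^n}\|W\|_f^{1/n}\]
therefore exist, and $\varrho_\chi(\sA)\leq\varrho_f(\sA)\leq\hat\varrho(\sA)$. The purpose of this article is to give an elementary proof of the following known result, the main theorem of \cite{M}.

\begin{theorem}\label{main}
For every Banach space $\XX$ and every nonempty precompact set $\sA\subseteq\BofX$,
\begin{equation}\label{GBWF}
\hat\varrho(\sA)=\max\{\varrho_\chi(\sA),\varrho_r(\sA)\}
\end{equation}
and
\begin{equation}\label{ess}
\varrho_\chi(\sA)=\varrho_f(\sA).
\end{equation}
\end{theorem}

We know of two earlier proofs of each identity. Formula \eqref{GBWF} is due to V. S. Shulman and Yu. V. Turovski\u{\i} \cite{ST08}. Their proof starts from the case of compact operators \cite{ST00} and Turovski\u{\i}'s theorem on Volterra semigroups \cite{Tu}, and proceeds through topological radicals and transfinite chains of ideals. I. D. Morris \cite{M} discovered \eqref{ess}, and deduced both identities from P. Thieullen's multiplicative ergodic theorem for Banach spaces and a semi-uniform subadditive ergodic theorem. (His method also yields almost-everywhere results on cocycles, which we do not treat.) E. Kissin, Shulman and Turovski\u{\i} \cite{KST} later reproved \eqref{ess} using semigroups in the Calkin algebra and the theory of compactly quasinilpotent ideals.

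The proof given here quotes only two classical facts: Ramsey's theorem for triangles, and the existence of a projection of norm at most $d$ onto any $d$-dimensional subspace. Precompactness enters only through the following property. Call a nonempty bounded set $\sA$ of operators on a normed space \emph{asymptotically compact} if for every $\varepsilon>0$ there is an $m\geq1$ such that the set
\[\sA^mB:=\{Wx\colon W\in\sA^m,\ x\in B\}\]
has a finite $\varepsilon$-net. We shall deduce Theorem \ref{main} by rescaling from the next two statements.

\begin{theorem}\label{rank}
If $\sA\subseteq\BofX$ is asymptotically compact, then $\varrho_f(\sA)<1$.
\end{theorem}

\begin{theorem}\label{radius}
If $\sA\subseteq\BofX$ is asymptotically compact and $\hat\varrho(\sA)=1$, then for every $s\in(0,1)$ there exist $n\geq1$ and $W\in\sA^n$ such that $\rho(W)\geq s$.
\end{theorem}

The main obstacle in Theorem \ref{radius} is that the semigroup generated by $\sA$ may be unbounded. For matrices this is handled by passing to a block triangular form, which is not available here. Lemma \ref{bounded} removes the obstacle in a single step: on the subspace of vectors with bounded orbit, the semigroup is bounded and the joint spectral radius is still $1$. On that subspace Lemma \ref{ramsey} finds a product which is almost a nonzero idempotent, and whose powers therefore cannot decay quickly.

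Several of the ingredients have precedents. The norm used below is that of Rota and Strang \cite{RS}. For matrices, the subspace of vectors with bounded orbit appears in L. Elsner's proof of the Berger-Wang theorem \cite{E}, and Lemma \ref{bounded} should be compared with \cite[Theorem 3.1]{DHX}. The normalised limit in the proof of that lemma is a variant of the leading sequences of \cite{ST00,Tu}, and is related to the invariant sets of \cite{P} and the seminorms of \cite{D}. Nonzero idempotents are obtained as limits of products in a precompact semigroup in \cite[Corollary 6.12]{ST00}, and also by E. Breuillard \cite{Br}, whose Theorem 2 contains the matrix case of Theorem \ref{radius}. Finding idempotents by Ramsey's theorem is a standard device in the theory of finite semigroups and automata. For a single operator, \eqref{ess} goes back to \cite{LS,N}.

\section{Proof of Theorems \ref{rank} and \ref{radius}}

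By an $\varepsilon$-net for a set $D$ we mean a set $F$ with $D\subseteq F+\varepsilon B$. If $D$ has a finite $\varepsilon$-net, then every subset $D'\subseteq D$ has a finite $2\varepsilon$-net \emph{contained in $D'$}: choose one point of $D'$ from each ball of the cover which meets $D'$. We use this observation whenever a net is required to lie in a given set.

\begin{proof}[Proof of Theorem \ref{rank}]
Choose $m\geq1$ and a set $F$ of finite cardinality $q$ such that $\sA^mB\subseteq F+\frac12B$. We claim that for each $W\in\sA^{mn}$ there is a subspace $E$ with
\[\dim E\leq nq,\qquad WB\subseteq E+2^{-n}B.\]
For $n=0$ take $E=\{0\}$. If $E$ serves for $W$ and $A\in\sA^m$, then
\[AWB\subseteq AE+2^{-n}AB\subseteq(AE+\operatorname{span}F)+2^{-n-1}B,\]
and the claim follows by induction.

There is a projection $P$ of $\XX$ onto $E$ with $\|P\|\leq\dim E$. (This is Auerbach's lemma: for a basis of unit vectors of $E$ which maximises the modulus of the determinant, the coordinate functionals have norm one, and they extend to $\XX$ by the Hahn-Banach theorem.) Since $PW$ has finite rank and $I-P$ vanishes on $E$,
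\[\|W\|_f\leq\|(I-P)W\|\leq(1+nq)2^{-n}.\]
Hence $\varrho_f(\sA)\leq2^{-1/m}<1$.
\end{proof}

We turn to Theorem \ref{radius}. Define
\[|y|:=\sup_{n\geq0}\sup_{W\in\sA^n}\|Wy\|,\qquad\YY:=\{y\in\XX\colon|y|<\infty\}.\]
Then $\YY$ is a linear subspace, $|\cdot|$ is a norm on it, and $|Ay|\leq|y|$ for all $A\in\sA$. In particular $\YY$ is invariant under $\sA$.

\begin{lemma}\label{bounded}
Under the hypotheses of Theorem \ref{radius} there is a constant $M$ such that the numbers
\[b_n:=\sup\{\|Wy\|\colon W\in\sA^n,\ y\in\YY\cap B\}\]
satisfy $1\leq b_n\leq M$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ and a finite $\frac12$-net $F\subseteq\YY$ for $\sA^m(\YY\cap B)$, and let $C:=\max_{f\in F}|f|$. Each point of $\sA^m(\YY\cap B)$ has the form $f+\frac12z$ with $f\in F$ and $z\in\YY\cap B$. Applying an element of $\sA^n$ to it gives $b_{n+m}\leq C+\frac12b_n$. By induction, $b_n\leq M:=\max\{2C,b_0,\ldots,b_{m-1}\}$ for all $n$.

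It remains to prove the lower bound. If $\sup_k\|\sA^k\|<\infty$, then $\YY=\XX$ and $b_n=\|\sA^n\|\geq\hat\varrho(\sA)^n=1$. Otherwise, take a sequence $t_j\in(0,1)$ tending to $1$ and define
\[M_j:=\sup_{k\geq0}t_j^k\|\sA^k\|,\qquad D_j:=\frac1{M_j}\bigcup_{k\geq0}t_j^k\sA^kB.\]
Each $M_j$ is finite because $\hat\varrho(\sA)=1$, and $M_j\to\infty$ because $\|\sA^k\|$ is unbounded. By construction $\sup_{x\in D_j}\|x\|=1$. The terms of the union with $k\geq n$ make up the set $t_j^n\sA^nD_j$, so for every $n\geq0$
\begin{equation}\label{invariance}
t_j^n\sA^nD_j\subseteq D_j\subseteq t_j^n\sA^nD_j\cup\frac{c_n}{M_j}B,
\qquad\text{where }c_n:=\max_{k\leq n}\|\sA^k\|.
\end{equation}

Fix $n$, and choose $x_j\in D_j$ with $\|x_j\|\to1$. By the second inclusion in \eqref{invariance}, for all large $j$ we may write
\[x_j=t_j^nW_jy_j,\qquad W_j\in\sA^n,\quad y_j\in D_j.\]
The same inclusion shows that, for any $\ell\geq1$ and $\varepsilon>0$, all but finitely many $y_j$ lie in $\sA^\ell B\cup\varepsilon B$. For suitable $\ell$ this set has a finite $\varepsilon$-net. The sequence $(y_j)$ is thus totally bounded, and after passing to a subsequence it converges to some $y\in\XX$.

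For all $k\geq0$ and $W\in\sA^k$, the first inclusion in \eqref{invariance} gives
\[\|Wy\|=\lim_{j\to\infty}\|t_j^kWy_j\|\leq1.\]
Hence $y\in\YY\cap B$, and so
\[b_n\geq\|W_jy\|\geq\|x_j\|-\|\sA^n\|\,\|y-y_j\|.\]
The right-hand side tends to $1$.
\end{proof}

The second lemma deals with contractions and does not require completeness. It uses Ramsey's theorem \cite{R} in the following form: for every $r$ there is an $N$ such that, whenever the pairs from $\{0,\ldots,N\}$ are coloured with $r$ colours, there exist $i<j<k$ whose three pairs have the same colour.

\begin{lemma}\label{ramsey}
Let $\sA$ be an asymptotically compact set of operators on a normed space, with $\|\sA^n\|=1$ for all $n\geq1$. Then for every $s\in(0,1)$ there exist $n\geq1$ and $W\in\sA^n$ such that $\|W^p\|\geq s^p$ for all $p\geq1$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=s(1-s)/12$, and choose $m\geq1$ and a finite $\varepsilon$-net $F\subseteq B$ for $\sA^mB$. Call the elements of $\bigcup_{n\geq m}\sA^n$ \emph{long}. A long product $U$ maps $B$ into $\sA^mB$, so we may assign to it a map $c\colon F\to F$, its \emph{colour}, such that $\|Uf-c(f)\|\leq\varepsilon$ for all $f\in F$. There are finitely many colours. If $U,U',V$ are long and $U,U'$ have the same colour, then
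\begin{equation}\label{colour}
\|(U-U')V\|\leq4\varepsilon.
\end{equation}
Indeed, each point of $VB$ is within $\varepsilon$ of some $f\in F$, while $\|(U-U')f\|\leq2\varepsilon$ and $\|U-U'\|\leq2$.

Take $N$ from Ramsey's theorem for this number of colours, and choose $A_1,\ldots,A_N\in\sA^m$ with $\|A_1\cdots A_N\|\geq s$. Give each pair $i<j$ the colour of $A_{i+1}\cdots A_j$. We obtain $i<j<k$ such that
\[U:=A_{i+1}\cdots A_j,\qquad V:=A_{j+1}\cdots A_k,\qquad W:=UV\]
all have the same colour. Since the omitted factors are contractions, $\|W\|\geq s$. Applying \eqref{colour} to the two terms in the identity
\[W^2-W=W(U-V)V+(W-U)V(V+I)\]
gives $\|W^2-W\|\leq4\varepsilon+8\varepsilon=s(1-s)$.

It follows that $\|W^p\|\geq s\|W^{p-1}\|$ for every $p\geq1$. This holds for $p=1$, and if it holds for $p$, then from $W^{p+1}=W^p+W^{p-1}(W^2-W)$ we obtain
\[\|W^{p+1}\|\geq\|W^p\|-s(1-s)\|W^{p-1}\|\geq\|W^p\|-(1-s)\|W^p\|=s\|W^p\|.\]
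Hence $\|W^p\|\geq s^p$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
We check that Lemma \ref{ramsey} applies to the restriction of $\sA$ to $(\YY,|\cdot|)$, writing $|\cdot|$ also for the operator norm on this space. The upper bound in Lemma \ref{bounded} gives
\[\|y\|\leq|y|\leq M\|y\|\qquad(y\in\YY).\]
So if $\sA^mB$ has a finite $\varepsilon$-net, then its subset $\sA^m\{y\in\YY\colon|y|\leq1\}$ has a finite $2M\varepsilon$-net in $(\YY,|\cdot|)$. Thus the restriction is asymptotically compact. The lower bound in Lemma \ref{bounded} gives
\[1\geq|\sA^n|^k\geq|\sA^{nk}|\geq b_{nk}/M\geq1/M\]
for all $n,k\geq1$, which forces $|\sA^n|=1$.

Lemma \ref{ramsey} now provides $n\geq1$ and $W\in\sA^n$ with $s^p\leq|W^p|\leq M\|W^p\|$ for all $p\geq1$. Therefore $\rho(W)\geq s$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first observe that a nonempty precompact set $\sA$ with $\varrho_\chi(\sA)<1$ is asymptotically compact (compare \cite[Lemma 2.1]{KST}). Given $\varepsilon>0$, choose $m\geq1$ such that $\|W\|_\chi<\varepsilon/2$ for every $W\in\sA^m$. By continuity of multiplication $\sA^m$ is precompact, so it has a finite $\varepsilon/2$-net $W_1,\ldots,W_r\in\sA^m$. Each set $W_iB$ has a finite $\varepsilon/2$-net, and the union of these is an $\varepsilon$-net for $\sA^mB$.

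Now let $\sA$ be any nonempty precompact set, and note that all four radii are positively homogeneous in $\sA$. For every $c>\varrho_\chi(\sA)$ the set $c^{-1}\sA$ is asymptotically compact, so $\varrho_f(\sA)<c$ by Theorem \ref{rank}. Hence $\varrho_f(\sA)\leq\varrho_\chi(\sA)$, which proves \eqref{ess}.

Neither $\varrho_\chi(\sA)$ nor $\varrho_r(\sA)$ exceeds $\hat\varrho(\sA)$. To prove \eqref{GBWF} we may therefore suppose that $\varrho_\chi(\sA)<\hat\varrho(\sA)$, and rescale so that $\hat\varrho(\sA)=1$. Then $\sA$ is asymptotically compact. Given $s\in(0,1)$, Theorem \ref{radius} provides $n\geq1$ and $W\in\sA^n$ with $\rho(W)\geq s$. Since $W^k\in\sA^{nk}$ and $\rho(W^k)=\rho(W)^k$ for all $k$,
\[\varrho_r(\sA)\geq\rho(W)^{1/n}\geq s^{1/n}\geq s.\]
Letting $s\to1$ gives $\varrho_r(\sA)=1=\hat\varrho(\sA)$, which proves \eqref{GBWF}.\qed

\end{document}
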